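\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{examp}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Slicing the Cube at Random}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of Gaussian hyperplanes, or of Gaussian quadratic hypersurfaces, needed to slice all edges of the $n$-cube has order $n^{3/2}$, even if the thresholds are chosen after all the coefficients are known. The previous lower bound was of order $n/\log n$.
\end{abstract}

\maketitle

\section{Introduction}

A hyperplane slices an edge of the cube $Q_n=\{-1,1\}^n$ if the two endpoints lie strictly on opposite sides of it. The $n$ coordinate hyperplanes slice all the edges, and it is conjectured that order $n$ hyperplanes are always needed; see \cite{sx}. O'Neil \cite{oneil} obtained a lower bound of order $\sqrt n$. The exponent was raised in \cite{yy}, \cite{klein}, \cite{sx} and \cite{xie}, and the best bound we know of, as reported in \cite{tv}, is that of Wang and Zhang \cite{wz}, of order $n/\log n$.

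Tseng and Volberg \cite{tv} studied the problem when the normals are independent Gaussian vectors, or are uniform on the sphere, and also for quadratic hypersurfaces with Gaussian coefficients. In their models only the thresholds are at one's disposal, but these may depend on all of the random coefficients. In each case they proved that, with probability exponentially close to one, no choice of thresholds allows $cn/\log n$ such surfaces to slice every edge. On the other hand, a union bound shows that order $n^{3/2}$ of them suffice. This leaves open the true order, and in particular whether a careful choice of thresholds can make random normals as efficient as the coordinate vectors.

\bigskip

In this paper we determine the order in all three models. It is $n^{3/2}$, so that the best thresholds gain at most a constant factor over taking every threshold to be zero. These results are Theorems \ref{hyper} and \ref{quad} of section \ref{main}. The linear case is the harder one. It rests on Theorem \ref{planks}, a covering theorem in the spirit of Bang's \cite{bang}: thin planks with Gaussian normals cannot be translated to cover $Q_n$ unless their total width is of order $n$.

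The proofs in \cite{tv}, which follow an idea of \cite{klein}, find a point of the solid cube far from all the surfaces and then round it to a vertex. We proceed differently. The planks are exposed one at a time, and we maintain a measure on the vertices that are still uncovered. Two classical ideas enter the estimate for a single step. One is the successive exposure of distances to subspaces, familiar from random matrix theory (see \cite{taovu}). The other is Kakutani's product of Hellinger affinities \cite{kakutani}, which shows that a measure with small density has few strongly biased coordinates.

We do not prove the conjecture for arbitrary hyperplanes. However, Proposition \ref{smooth} of section \ref{perturb} shows that it holds with high probability once each coefficient of the unit normals is perturbed by Gaussian noise of size $1/n$. This noise is too small to disturb the coordinate hyperplanes, so the linear bound obtained there is also sharp.

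\section{Random planks, hyperplanes and quadrics}\label{main}

Throughout, $\lambda$ is the uniform probability on $Q_n$, $|\cdot|$ is the Euclidean norm or the cardinality, and $\eps=10^{-5}$. We assume that $n$ exceeds a sufficiently large absolute constant, and $c,c',C$ denote positive absolute constants. The surface $\{f=t\}$ slices the edge $\{x,y\}$ if $(f(x)-t)(f(y)-t)<0$.

\begin{examp}
For special normals the thresholds make all the difference. If every normal is $(1,\ldots,1)$ and $n\ge 2$, no number of hyperplanes through the origin slices all the edges, whereas the $n$ thresholds $-n+1,-n+3,\ldots,n-1$ do.
\end{examp}

Our three theorems show that nothing of this kind occurs for Gaussian coefficients. We state them first, with some remarks and a corollary, and give the proofs afterwards.

\begin{thm}\label{planks}
There are $c,c'>0$ with the following property. Let $g_1,\ldots,g_m$ be independent $N(0,n^{-1}I_n)$ vectors, and let $w_1,\ldots,w_m$ be numbers with
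\begin{align}\label{widths}
n^{-1/2}\le w_j\le n^{-1/3},\qquad \sum_{j=1}^m w_j\le cn.
\end{align}
Then, with probability at least $1-e^{-c'n}$, for all $t\in\R^m$,
\begin{align*}
\lambda\big(x: |\langle g_j,x\rangle-t_j|>w_j \text{ for all } j\big)\ge \tfrac12 e^{-\eps n}.
\end{align*}
\end{thm}

\begin{rem}
The order of the total width is optimal. For $t=0$ the $j$th plank contains a given vertex with probability at least $0.79w_j$. Hence, if $\sum_j w_j\ge n$, the planks cover $Q_n$ except with probability at most $2^ne^{-0.79n}$.
\end{rem}

\begin{thm}\label{hyper}
Let $b_1,\ldots,b_m$ be independent $N(0,n^{-1}I_n)$ vectors, or independent and uniform on the unit sphere, and let $f_j(x)=\langle b_j,x\rangle$. There are $c,c'>0$ such that:

\noindent (i) If $m\le cn^{3/2}$, then with probability at least $1-e^{-c'n}$, for every $t\in\R^m$ some edge of $Q_n$ is sliced by none of the surfaces $\{f_j=t_j\}$.

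\noindent (ii) If $m\ge 2n^{3/2}$, then with probability at least $1-e^{-n/2}$ the surfaces $\{f_j=0\}$ slice every edge.
\end{thm}

Next we have the quadratic model of \cite{tv}.

\begin{thm}\label{quad}
Let $A_1,\ldots,A_m$ be symmetric matrices with zero diagonal and $N(0,n^{-2})$ entries above the diagonal, and let $b_1,\ldots,b_m$ be $N(0,n^{-1}I_n)$ vectors, all these entries and vectors being independent. Then both conclusions of Theorem \ref{hyper} hold for $f_j(x)=\langle A_jx,x\rangle+\langle b_j,x\rangle$.
\end{thm}

\begin{rem}
After discretization there are $\exp(O(n^{3/2}\log n))$ threshold vectors. In Theorem \ref{quad} each step of our construction fails with probability at most $e^{-cn^2}$, and a union bound is enough. In Theorem \ref{planks} our bound for one step is only $n^{-cn}$, so we must allow about $\sqrt n$ failed steps. To limit their effect we also follow the masses of all intersections of up to about $\sqrt n$ of the planks still to come.
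\end{rem}

Theorem \ref{hyper} also gives the width of a threshold network whose first layer has random weights and adjustable thresholds.

\begin{cor}\label{parity}
Let $b_1,b_2,\ldots$ be as in Theorem \ref{hyper}, and let $m_n$ be the least $m$ such that, for some $t\in\R^m$, the parity $x_1\cdots x_n$ is a function of the bits $I(\langle b_j,x\rangle\ge t_j)$, $j\le m$. Then $cn^{3/2}\le m_n\le \lceil 2n^{3/2}\rceil$ with probability at least $1-e^{-c'n}$.
\end{cor}

\subsection{Proof of Theorem \ref{planks}}

We need three lemmas, and the first two will serve for Theorem \ref{quad} as well. Let $\Phi:Q_n\to\R^M$ be either of the maps
\begin{align*}
\Phi(x)=x,\ \ M=n,\qquad\text{or}\qquad \Phi(x)=(x_ix_k)_{i<k},\ \ M=\tbinom n2.
\end{align*}
If $\gamma$ is a standard Gaussian vector in $\R^M$, we call $G(x)=\langle\gamma,\Phi(x)\rangle/\sqrt M$ a linear or a quadratic field, respectively.

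\begin{lem}\label{dist}
If $E\subseteq\R^M$ is a subspace of dimension at most $M/8$, then
\begin{align*}
\lambda\big(x:\operatorname{dist}(\Phi(x),E)<\tfrac12\sqrt M\big)\le e^{-4\eps n}.
\end{align*}
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $E$. The coordinates of $\Phi$ are orthonormal in $L^2(\lambda)$, so $\int|\Pi\Phi|^2d\lambda\le M/8$. Thus $A=\{|\Pi\Phi|\le\frac12\sqrt M\}$ has measure at least $1/2$. If $\operatorname{dist}(\Phi(x),E)<\frac12\sqrt M$, then $|\Pi\Phi(x)|>\frac12\sqrt{3M}$, and hence $|\Phi(x)-\Phi(y)|^2\ge M/8$ for every $y\in A$. If $x$ and $y$ have Hamming distance $d$, this squared norm is $4d$ in the linear case and $4d(n-d)$ in the quadratic case. In both cases $d\ge n/64$. By \cite[Proposition 2.1.1]{tal}, the points at Hamming distance at least $u$ from a set $A$ have measure at most $e^{-u^2/n}/\lambda(A)$. Here this is at most $2e^{-n/4096}\le e^{-4\eps n}$.
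\end{proof}

\begin{lem}\label{moment}
Let $G_1,\ldots,G_d$ be independent fields of the same kind, and let $\nu\le\Lambda\lambda$ be a probability on $Q_n$. For each $x$ let $B(x)\subseteq\R^d$ be a Borel set. Suppose that $P(Y\in B(x))\le\pi(x)$ whenever $Y$ has independent Gaussian coordinates, with any means and with variances at least $1/4$. Put
\begin{align*}
\kappa=\nu\big(x:(G_1(x),\ldots,G_d(x))\in B(x)\big).
\end{align*}
Then, for every positive integer $r\le M/8$,
\begin{align*}
\E\kappa^r\le\Big(\int\pi\,d\nu+\Lambda e^{-4\eps n}\Big)^r.
\end{align*}
\end{lem}

\begin{proof}
Let $X^1,\ldots,X^r$ be i.i.d. with law $\nu$ and independent of the fields. Then $\E\kappa^r$ is the probability that $(G_l(X^k))_{l\le d}\in B(X^k)$ for all $k$. Condition on $X^1,\ldots,X^{k-1}$ and on the values of the fields at these points, and let $E$ be the span of $\Phi(X^1),\ldots,\Phi(X^{k-1})$. The point $X^k$ still has law $\nu$. Given $X^k$ as well, the $G_l(X^k)$ are independent Gaussian variables with variance $\operatorname{dist}(\Phi(X^k),E)^2/M$. By Lemma \ref{dist} this variance is less than $1/4$ with probability at most $\Lambda e^{-4\eps n}$. Multiplying the $r$ conditional probabilities proves the lemma.
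\end{proof}

In applying Lemma \ref{moment} we use that a Gaussian variable of variance at least $1/4$ has density at most one.

Now fix a smooth function $\phi$, supported in an interval $[-L,L]$, such that
\begin{align}\label{phi}
|\phi|\le1,\qquad \phi=-1\text{ on }[-2,2],\qquad \int y^k\phi(y)\,dy=0\quad(0\le k<60).
\end{align}
To obtain it, take a smooth $\psi$ with $1_{[-2,2]}\le\psi\le1_{[-3,3]}$, and smooth functions $\eta_k$ supported in $[1,2]$ with $\int y^i\eta_k\,dy=\delta_{ik}$ for $0\le i,k<60$. Then
\begin{align*}
\phi(y)=-\psi(y)+\sum_{k<60}\Big(\int z^k\psi(z)\,dz\Big)R^{-k-1}\eta_k(y/R)
\end{align*}
satisfies (\ref{phi}) for a large constant $R$, with $L=2R$. Multiplying a measure by $1+\phi((G-t)/w)$ empties a plank and adds mass nearby. The next lemma says that the total mass hardly changes. It is essential that the exceptional probability is $n^{-cn}$ and not merely $e^{-cn}$.

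\begin{lem}\label{fourier}
Let $G$ be a linear field, $\nu\le e^{3\eps n}\lambda$ a probability on $Q_n$, $0<w\le n^{-1/3}$ and $t\in\R$. Then
\begin{align*}
P\Big(\Big|\int\phi\Big(\frac{G(x)-t}{w}\Big)d\nu(x)\Big|>n^{-3}\Big)\le n^{-n/60}.
\end{align*}
\end{lem}

\begin{proof}
Let $X$ have law $\nu$ and put $p_i=P(X_i=1\mid X_1,\ldots,X_{i-1})$. Call coordinate $i$ balanced for $X$ if $1/4\le p_i\le3/4$. Let $q_i$ be $p_i$ or $1-p_i$ according as $X_i$ is $1$ or $-1$. The conditional expectation of $(2q_i)^{-1/2}$, given the earlier coordinates, is the Hellinger affinity
\begin{align*}
H_i=\sqrt{p_i/2}+\sqrt{(1-p_i)/2}\le1,
\end{align*}
and $H_i\le e^{-1/30}$ when $i$ is not balanced. Therefore $\E\prod_i(2q_i)^{-1/2}H_i^{-1}=1$. Since $\prod_i2q_i=2^n\nu(\{X\})\le e^{3\eps n}$, Markov's inequality gives
\begin{align}\label{balanced}
P(\text{more than $n/4$ coordinates are not balanced})\le e^{3\eps n/2-n/120}\le e^{-n/200}.
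\end{align}

Set $N=\lfloor n/600\rfloor$ and $F(\xi)=\int e^{i\xi G(x)}d\nu(x)$. If $X^1,\ldots,X^{2N}$ are independent copies of $X$, and $W=\sum_{l\le N}X^l-\sum_{l>N}X^l$, then
\begin{align}\label{F}
\E|F(\xi)|^{2N}=\E\exp(-\xi^2|W|^2/2n).
\end{align}
Call coordinate $i$ rich if it is balanced for at least $N/4$ of the copies. This depends only on the first $i-1$ coordinates of the copies. Let $U$ be the number of rich coordinates. By (\ref{balanced}), except with probability $4^Ne^{-nN/200}$, at least $N$ copies have at least $3n/4$ balanced coordinates. In that case $3nN/4\le2NU+nN/4$, and so $U\ge n/4$.

Given the earlier coordinates, $W_i$ is a sum of independent signs. If $i$ is rich, its characteristic function is bounded in modulus by $\exp(-3N\sin^2\theta/32)$. By Fourier inversion its atoms are then at most $C/\sqrt N$, which is a special case of the Kolmogorov--Rogozin inequality. For $|\xi|\ge n^{1/6}$ the conditional expectation of $\exp(-\xi^2W_i^2/2n)$ is thus at most
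\begin{align*}
\frac{C}{\sqrt N}\sum_{k\in\mathbb Z}e^{-\xi^2k^2/2n}\le\frac{C}{\sqrt N}\Big(1+\frac{\sqrt{2\pi n}}{|\xi|}\Big)\le n^{-1/7}.
\end{align*}
Successive conditioning gives $\E[n^{U/7}\exp(-\xi^2|W|^2/2n)]\le1$. Hence (\ref{F}) is at most $n^{-n/28}+4^Ne^{-nN/200}\le2n^{-n/28}$, and since $2N\le n/300$,
\begin{align}\label{Fnorm}
\|F(\xi)\|_{2N}\le2n^{-10}\qquad(|\xi|\ge n^{1/6}).
\end{align}

Finally,
\begin{align*}
\int\phi\Big(\frac{G-t}{w}\Big)d\nu=\frac1{2\pi}\int\widehat\phi(u)e^{-iut/w}F(u/w)\,du.
\end{align*}
For $|u|\le n^{-1/6}$, (\ref{phi}) gives $|\widehat\phi(u)|\le C|u|^{60}\le Cn^{-10}$. For the other $u$ we have $|u/w|\ge n^{1/6}$, so (\ref{Fnorm}) applies. As $\widehat\phi$ is integrable, Minkowski's inequality bounds the $L^{2N}$ norm of the left side by $Cn^{-10}$. The probability in the lemma is therefore at most $(Cn^{-7})^{2N}\le n^{-12N}\le n^{-n/60}$.
\end{proof}

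\noindent{\bf The measures.} Write $G_j(x)=\langle g_j,x\rangle$ and order the planks so that $w_1\ge\cdots\ge w_m$. We take $c$ so small that
\begin{align}\label{c}
2eLc/\eps\le e^{-4},\qquad 8000Lc\le1/10.
\end{align}
By (\ref{widths}), $m\le cn^{3/2}$. Let $\Gamma=n^{-1}\mathbb Z\cap[-n,n]$, so that $|\Gamma|\le3n^2$. Except with probability $e^{-n}$, we have $|G_j(x)|\le n-1$ for all $j$ and $x$. Then, for each real $t_j$, the vertices of the $j$th plank lie in $\{|G_j-t_j'|\le2w_j\}$ for some $t_j'\in\Gamma$. Hence it suffices to treat $t\in\Gamma^m$, with the widths doubled.

For such a $t$ put
\begin{align*}
\phi_j=\phi\Big(\frac{G_j-t_j}{w_j}\Big),\qquad S_j=\{x:|G_j(x)-t_j|\le Lw_j\},\qquad \beta_j=16Lw_j,
\end{align*}
and for $T\subseteq\{1,\ldots,m\}$ let $S_T=\bigcap_{l\in T}S_l$ and $\beta_T=\prod_{l\in T}\beta_l$. Here $S_\emptyset=Q_n$, $\beta_\emptyset=1$ and $\min\emptyset=m+1$. Let $h=\lceil\eps n\rceil$, and let $V_j$ be the set of vertices which lie in fewer than $h$ of $S_1,\ldots,S_j$. Define
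\begin{align*}
d\mu_j=1_{V_j}\prod_{l\le j}(1+\phi_l)\,d\lambda,\qquad Z_j(T)=\mu_j(S_T)\quad(0\le j<\min T).
\end{align*}
Then $\mu_0=\lambda$ and
\begin{align}\label{density}
0\le\mu_j\le2^{h-1}\lambda\le e^{\eps n}\lambda.
\end{align}
Moreover, $\mu_m$ vanishes on each doubled plank. The theorem will therefore follow if we show $\mu_m(Q_n)\ge1/2$ for all $t\in\Gamma^m$.

Let $q=\lfloor n/400\rfloor$ and $D=\lceil m/q\rceil\le\sqrt n$. For $|T|\le D$, call a step $j<\min T$ bad for $(t,T)$ if
\begin{align}\label{bad}
\Big|\int_{S_T}\phi_j\,d\mu_{j-1}\Big|>n^{-3}Z_{j-1}(T)+e^{-2\eps n},
\end{align}
and good otherwise.

\bigskip
\noindent{\bf Three uniform estimates.} We claim that, except with probability $e^{-c'n}$, the following hold for all $t\in\Gamma^m$ and all $|T|\le D$:
\begin{align}
&\lambda(S_T)\le2^{-|T|}\beta_T,\label{a}\\
&\lambda(Q_n\setminus V_m)\le e^{-2\eps n},\label{b}\\
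&\text{at most $D$ steps are bad for $(t,T)$, and }\sum_{j\text{ bad}}\beta_j\le1/10.\label{cc}
\end{align}

For (\ref{a}), let $|T|=d\ge1$, and apply Lemma \ref{moment} with $\nu=\lambda$, $r=\lfloor n/8\rfloor$ and $\pi=\prod_{l\in T}2Lw_l$. Since $\pi\ge n^{-D/2}\ge e^{-4\eps n}$, we get $\E\lambda(S_T)^r\le(2\pi)^r$. Thus $\lambda(S_T)$ exceeds $4^d\pi=2^{-d}\beta_T$ with probability at most $2^{-dr}$. There are at most $(3n^2m)^d$ choices of $T$ and its thresholds, and we sum over $d$.

For (\ref{b}), apply Lemma \ref{moment} to all $m$ fields, with the same $\nu$ and $r$. A union bound over sets of $h$ indices, together with (\ref{c}), allows us to take
\begin{align*}
\pi=\frac{(2Lcn)^h}{h!}\le(2eLc/\eps)^h\le e^{-4\eps n}.
\end{align*}
So (\ref{b}) fails for a given $t$ with probability at most $(2e^{-2\eps n})^r\le e^{-\eps n^2/10}$, while $|\Gamma|^m\le\exp(Cn^{3/2}\log n)$.

For (\ref{cc}), fix $(t,T)$ and $j<\min T$, and condition on the fields $G_l$ with $l\in T$ or $l<j$. If $Z_{j-1}(T)\le e^{-2\eps n}$, step $j$ is good. Otherwise, by (\ref{density}), the normalized restriction of $\mu_{j-1}$ to $S_T$ is at most $e^{3\eps n}\lambda$. By Lemma \ref{fourier}, step $j$ is therefore bad with conditional probability at most $n^{-n/60}$. Hence, for $b\ge1$, the probability that at least $b$ steps with index at most $bq$ are bad is at most $2^{bq}n^{-bn/60}$. This event involves only the thresholds $t_l$ with $l\le bq$ or $l\in T$. The probability that it occurs for some $(t,T)$ is thus at most
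\begin{align*}
(m+1)^D(3n^2)^{bq+D}\,2^{bq}\,n^{-bn/60}\le n^{4D+3bq-bn/60}\le n^{-bn/125}.
\end{align*}
After summing over $b$, we may assume that, for every $(t,T)$ and $b$, the $b$th bad step, if there is one, has index $j_b>bq$. Then there are at most $m/q\le D$ bad steps. Since the widths are nonincreasing, $w_{j_b}$ is at most the average of $w_l$ over $(b-1)q<l\le bq$. Consequently $\sum_bw_{j_b}\le cn/q\le500c$, and (\ref{cc}) follows from (\ref{c}).

\bigskip
\noindent{\bf Completion of the proof.} Assume (\ref{a})--(\ref{cc}) and fix $t$. We show, by downward induction on $|T|$, that
\begin{align}\label{upper}
Z_j(T)\le2\beta_T\qquad(|T|\le D,\ 0\le j<\min T).
\end{align}
Since $\mu_j\le(1+\phi_j)\mu_{j-1}$, a good step gives
\begin{align*}
Z_j(T)\le(1+n^{-3})Z_{j-1}(T)+e^{-2\eps n}.
\end{align*}
Note that $(1+n^{-3})^m\le1.1$. Also $me^{-2\eps n}\le2^{-D}\beta_T/10$, because $\beta_T\ge n^{-D/2}$ and $D\le\sqrt n$.

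If $|T|=D$, we use only that a bad step at most doubles the mass of $S_T$. By (\ref{a}) and (\ref{cc}),
\begin{align*}
Z_j(T)\le1.1\cdot2^D\big(2^{-D}\beta_T+2^{-D}\beta_T/10\big)\le2\beta_T.
\end{align*}
If $|T|<D$, then $|\phi_j|\le1_{S_j}$ and the induction hypothesis show that at a bad step
\begin{align*}
Z_j(T)\le Z_{j-1}(T)+Z_{j-1}(T\cup\{j\})\le Z_{j-1}(T)+2\beta_j\beta_T.
\end{align*}
Hence $Z_j(T)\le1.1(1+0.1+0.2)\beta_T$ for all $j<\min T$, and (\ref{upper}) is proved.

Now take $T=\emptyset$. By (\ref{density}),
\begin{align*}
\mu_j(Q_n)\ge\mu_{j-1}(Q_n)+\int\phi_j\,d\mu_{j-1}-2^h\lambda(V_{j-1}\setminus V_j).
\end{align*}
By (\ref{upper}), the integral has absolute value at most $2n^{-3}+e^{-2\eps n}$ at a good step, and at most $Z_{j-1}(\{j\})\le2\beta_j$ at a bad step. Summing, and using (\ref{b}) and (\ref{cc}), we obtain
\begin{align*}
\mu_m(Q_n)\ge1-m(2n^{-3}+e^{-2\eps n})-\tfrac15-2^he^{-2\eps n}\ge\tfrac12,
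\end{align*}
which proves Theorem \ref{planks}.

\subsection{Proof of Theorem \ref{hyper} and Corollary \ref{parity}}

Multiplying a normal and its threshold by the same positive number does not change the hyperplane. So it suffices to consider Gaussian normals, scaled as we wish.

For (i) we work in dimension $n+1$, and take the coordinates of $b_j$ to be $\gamma_{ji}/\sqrt n$ with the $\gamma_{ji}$ independent $N(0,1)$ variables. The edges in a given direction $i$ are indexed by $x\in Q_n$. At their endpoints $f_j$ takes the values $G_j(x)\pm\gamma_{ji}/\sqrt n$, where the $G_j$ are independent linear fields, independent of $(\gamma_{ji})_{j\le m}$. Thus the $j$th hyperplane can slice this edge only if
\begin{align*}
|G_j(x)-t_j|\le w_j:=\max\{|\gamma_{ji}|,1\}/\sqrt n.
\end{align*}
Call direction $i$ suitable if $\max_jw_j\le n^{-1/3}$ and $\sum_jw_j\le4m/\sqrt n$. By Markov's inequality and the Gaussian tail bound, each direction is suitable with probability at least $1/3$, and these events are independent. If $4m\le cn^{3/2}$, with $c$ as in Theorem \ref{planks}, that theorem applies conditionally on $(\gamma_{ji})_{j\le m}$ whenever $i$ is suitable. Hence (i) fails with probability at most $(2/3)^{n+1}+(n+1)e^{-c'n}$, and it remains only to adjust the constants.

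For (ii) we return to dimension $n$. The values of $f_j$ on a fixed edge are $Y\pm\Delta$, where $Y$ and $\Delta$ are independent centered Gaussian variables and $\operatorname{Var}\Delta\ge n^{-1}\operatorname{Var}Y$. So $\{f_j=0\}$ slices the edge with probability
\begin{align}\label{angle}
P(|Y|<|\Delta|)\ge\tfrac2\pi\arctan n^{-1/2}\ge0.62\,n^{-1/2}.
\end{align}
For $m\ge2n^{3/2}$ the expected number of unsliced edges is at most $n2^ne^{-1.24n}\le e^{-n/2}$.

In the corollary, lowering the thresholds slightly leaves the bits unchanged and puts no vertex on a hyperplane. Since parity changes along every edge, every edge must then be sliced, and (i) gives the lower bound. Conversely, $\{f_j=0\}$ separates two vertices at Hamming distance $d$ with probability $\frac2\pi\arcsin\sqrt{d/n}\ge\frac2\pi\sqrt{d/n}$. If $m\ge2n^{3/2}$, the expected number of unseparated pairs with $d\ge2$ is at most $4^ne^{-1.8n}$. Together with (ii), this shows that, except with exponentially small probability, the bits determine the vertex.

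\subsection{Proof of Theorem \ref{quad}}

On a fixed edge the values of $f_j$ are again $Y\pm\Delta$, with $Y$ and $\Delta$ independent centered Gaussian variables. Now $\operatorname{Var}Y\le3$ and $\operatorname{Var}\Delta\ge4/n$. Hence (\ref{angle}) holds, and (ii) follows as before.

For (i) we work in dimension $n+1$ and use the edges in the last direction. By adding surfaces we may assume $m=\lfloor cn^{3/2}\rfloor$, where $c=\eps/200$. For $x\in Q_n$,
\begin{align*}
f_j(x,\pm1)=\alpha G_j(x)+u_j(x)\pm\Delta_j(x),\qquad \alpha=\frac{2\sqrt M}{n+1}\ge1,\quad M=\tbinom n2.
\end{align*}
Here the $G_j$ are independent quadratic fields, independent of all the functions $u_j$ and $\Delta_j$. For each $x$ the $\Delta_j(x)$ are independent centered Gaussian variables of variance at most $5/n$. Let
\begin{align*}
B=\Big\{x:\max_j|\Delta_j(x)|\le\tfrac1{50},\ \ \sum_j|\Delta_j(x)|\le10m/\sqrt n\Big\}.
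\end{align*}
The Gaussian tail bound and $\E\exp(\sqrt{n/5}\,|\Delta_j(x)|)\le2\sqrt e$ show that each $x$ lies outside $B$ with probability at most $2me^{-n/25000}+e^{-m}$. Thus $\lambda(B)\ge1/2$, except with exponentially small probability. We condition on functions $u_j,\Delta_j$ for which this is so.

For $t\in\Gamma^m$, with $\Gamma$ as before, let $I_j(x)$ be the interval of those $y$ with
\begin{align*}
|\alpha y+u_j(x)-t_j|\le|\Delta_j(x)|+1/n.
\end{align*}
Its length is at most $\ell_j(x)=2|\Delta_j(x)|+2/n$. On $B$ we have $\ell_j\le1/20$ and $\sum_j\ell_j\le22cn$. Define measures on $B$ by $\mu_0=1_B\lambda$ and
\begin{align*}
d\mu_j(x)=\frac{I(G_j(x)\notin I_j(x))}{1-4\ell_j(x)}\,d\mu_{j-1}(x).
\end{align*}
Since $\prod_j(1-4\ell_j)^{-1}\le\exp(8\sum_j\ell_j)\le e^{\eps n}$ on $B$, the measures $(1-4\ell_j)^{-1}\mu_{j-1}$ are all at most $e^{\eps n}\lambda$.

Condition on $G_1,\ldots,G_{j-1}$, and suppose $\mu_{j-1}(B)\ge1/2$. Write $(1-4\ell_j)^{-1}\mu_{j-1}=z\nu$ with $\nu$ a probability, so that $\nu\le2e^{\eps n}\lambda$. Put $\kappa=\nu(x:G_j(x)\in I_j(x))$ and $r=\lfloor M/8\rfloor$. As $\ell_j\ge2/n$, Lemma \ref{moment} gives $\E\kappa^r\le(2\int\ell_j\,d\nu)^r$. Hence, except with probability $2^{-r}$, we have $\kappa\le4\int\ell_j\,d\nu$, and then
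\begin{align*}
\mu_j(B)=z(1-\kappa)\ge z\int(1-4\ell_j)\,d\nu=\mu_{j-1}(B).
\end{align*}
It follows that $\mu_m(B)\ge1/2$ for all $t\in\Gamma^m$, except with probability $m(3n^2)^m2^{-r}\le e^{-n}$.

Finally, except with unconditional probability $e^{-n}$, every $|f_j|$ is less than $n$ on the vertices. A threshold outside $[-n,n]$ then slices nothing, and any other is within $1/n$ of a point of $\Gamma$. Rounding the thresholds in this way, we see that every $x$ charged by the corresponding $\mu_m$ indexes an unsliced edge. This proves Theorem \ref{quad}.

\section{Perturbations of arbitrary hyperplanes}\label{perturb}

The same sequential method applies when the hyperplanes are arbitrary and only a small perturbation of them is random. The thresholds are now fixed in advance. The planks may be wide compared with the noise, and for this we need the following lemma.

\begin{lem}\label{wide}
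There is an absolute constant $C_0$ with the following property. Let $G$ be a linear field, $\nu\le e^{\eps n}\lambda$ a probability, and $I(x)$, $x\in Q_n$, intervals of length $2K$, where $C_0(1+K^2)\le\eps n$. Then, with probability at least $1-n^{-3}$,
\begin{align*}
\nu(x:G(x)\notin I(x))\ge\exp(-C_0(1+K^2)).
\end{align*}
\end{lem}

\begin{proof}
Let $\kappa=\nu(x:G(x)\in I(x))$, and let $u=P(|\gamma|>2K)$ for an $N(0,1)$ variable $\gamma$. Suppose first that $u\ge n^{-1/2}$. Lemma \ref{moment}, with $\pi=1-u$ and $r=\lfloor n/8\rfloor$, gives $\E\kappa^r\le(1-3u/4)^r$. Thus $P(\kappa\ge1-u/2)\le(1-u/4)^r\le n^{-3}$. This suffices, since $u/2\ge e^{-C(1+K^2)}$.

If $u<n^{-1/2}$, then $K^2\ge(\log n)/10$. Let $r=\lceil e^{C_1K^2}\rceil$, with $C_1$ a large constant and $C_0\ge5C_1$, and let $X^1,\ldots,X^r$ be i.i.d. with law $\nu$ and independent of $G$. By Lemma \ref{dist}, applied to lines, their mutual distances are at least $\sqrt n/2$, except with probability $r^2e^{-3\eps n}\le n^{-5}$. Fix points with this property, and put $Y_k=G(X^k)-G(X^1)$. If $G(X^k)\in I(X^k)$ for every $k$, then $(Y_k)$ lies in a fixed translate of $[-2K,2K]^r$. By Anderson's inequality \cite{anderson}, translating a symmetric convex set cannot increase its centered Gaussian measure. So this event has probability at most $P(\max_kY_k\le2K)$.

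The $Y_k$ are at mutual $L^2$ distance at least $1/2$ and have variance at most $4$. Sudakov's minoration gives $\E\max_kY_k\ge c\sqrt{\log r}\ge22K$ if $C_1$ is large. Gaussian concentration then gives
\begin{align*}
P(\max_kY_k\le2K)\le\exp(-(20K)^2/8)\le n^{-5};
\end{align*}
see \cite[Chapters 1 and 3]{lt} for both facts. Hence $\E\kappa^r\le2n^{-5}$, and $P(\kappa\ge1-1/r)\le4\E\kappa^r\le n^{-3}$.
\end{proof}

\begin{prop}\label{smooth}
There is $c>0$ with the following property. Let $0<\delta\le1$ and $m\le c\delta^2n$. Fix $v_1,\ldots,v_m\in\R^n$ of norm at most one and $t\in\R^m$, and put $a_j=v_j+\delta\gamma_j/n$, where the $\gamma_j$ are independent standard Gaussian vectors. Then, with probability at least $1-1/n$, some edge of $Q_n$ is sliced by none of the hyperplanes $\{\langle a_j,x\rangle=t_j\}$.
\end{prop}

\begin{rem}
For fixed $\delta$ the order $n$ is optimal. Take the $v_j$ to be the $n$ coordinate vectors and $t=0$. Since $\E|\gamma_{ji}|=\sqrt{2/\pi}<1$, with probability exponentially close to one every perturbation has $\ell_1$ norm less than one. Then $\langle a_j,x\rangle$ has the sign of $x_j$ on $Q_n$, and every edge is sliced.
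\end{rem}

\begin{proof}
We work in dimension $n+1$. Some coordinate, say the last, satisfies $\sum_jv_{j,n+1}^2\le m/(n+1)$. Except with probability $e^{-c'n}$ we have $\sum_j\gamma_{j,n+1}^2\le n$, and we condition on such values. The noise in the first $n$ coordinates contributes $\sigma G_j(x)$ to the $j$th form, where $\sigma=\delta\sqrt n/(n+1)$ and the $G_j$ are independent linear fields. Hence the edge over $x\in Q_n$ is sliced by the $j$th hyperplane only if $G_j(x)$ lies in a certain interval $I_j(x)$ of length $2K_j$, where
\begin{align*}
K_j=\frac{|a_{j,n+1}|}{\sigma}\le\frac{|v_{j,n+1}|}{\sigma}+\frac{|\gamma_{j,n+1}|}{\sqrt n}.
\end{align*}
It follows that $\sum_j(1+K_j^2)\le8cn$. Take $c=\eps/(8C_0)$.

Let $R_j$ be the set of $x$ with $G_l(x)\notin I_l(x)$ for all $l\le j$. Apply Lemma \ref{wide} successively, conditionally on $G_1,\ldots,G_{j-1}$, with $\nu$ uniform on $R_{j-1}$. Except with probability $mn^{-3}$ we obtain, for every $j$,
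\begin{align*}
\lambda(R_j)\ge\exp\Big(-C_0\sum_{l\le j}(1+K_l^2)\Big)\ge e^{-\eps n},
\end{align*}
and this bound also justifies the next application of the lemma. Each point of $R_m$ indexes an unsliced edge, and $mn^{-3}+e^{-c'n}\le1/(n+1)$.
\end{proof}

\end{document}
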